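# Lévy processes iterated ad libitum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casse and Marckert proved that compositions of independent symmetric α-stable processes with drift r converge in finite-dimensional distributions when α > 1 and |r| < 1. We give a necessary and sufficient condition for this convergence, valid for every Lévy process whose characteristic function vanishes at infinity, together with explicit tests on the characteristic exponent. We then classify all stable processes. At the critical drift |r| = 1, convergence holds exactly when 1 < α < 2 and the process is skewed in the direction of its drift. For stable processes we also prove that the limiting occupation measure has a continuous density, and we find its Hölder exponent. Finally, we prove the conjecture of Casse and Marckert on the support of their mixing measure in the Brownian case.

## 1. Introduction

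### 1.1 Setting

Let $X=(X(t))_{t\in\mathbb R}$ be a two-sided Lévy process. Thus $X$ is càdlàg, $X(0)=0$, the increments are independent, and $\mathbb E e^{iu(X(t)-X(t'))}=e^{-(t-t')\psi(u)}$ for $t'\le t$. Write $\psi=a-ib$, with $a\ge0$ even and $b$ odd. Then
$$\mathbb E e^{iuX(t)}=e^{-|t|a(u)+itb(u)},\qquad t,u\in\mathbb R. \tag{1}$$
Throughout we assume
$$a(u)\to\infty\quad\text{as }|u|\to\infty. \tag{H}$$
This holds whenever $X(1)$ has a density. It implies that $X(t)$ has no atoms for $t\neq0$. It also implies $a>0$ on $\mathbb R^*=\mathbb R\setminus\{0\}$, because the zeros of $a$ form a group.

Let $X_1,X_2,\dots$ be independent copies of $X$, and put
$$I_n=X_n\circ\dots\circ X_1,\qquad W_n=X_1\circ\dots\circ X_n .$$
For fixed $n$ these two processes have the same law. We write $f_*\lambda$ for an image measure, and $\hat\lambda(u)=\int e^{iux}\lambda(dx)$.

Call the iteration **ergodic** if there is an almost surely non-atomic random probability measure $\mu$ with the following property: for all $k$ and all distinct nonzero $t_1,\dots,t_k$, the law of $(I_n(t_1),\dots,I_n(t_k))$ converges weakly to $\mathbb E[\mu^{\otimes k}]$. In particular, the limit is exchangeable and does not depend on the $t_j$.

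The stable process with parameters $\alpha\in(0,2]$, $\beta\in[-1,1]$, $\sigma>0$ and $r\in\mathbb R$ has
$$a(u)=\sigma^\alpha|u|^\alpha,\qquad
b(u)=ru+\beta\,a(u)\operatorname{sgn}(u)\times\begin{cases}\tan(\pi\alpha/2),&\alpha\ne1,\\ -\frac2\pi\log|u|,&\alpha=1.\end{cases}$$

### 1.2 Previous results

Curien and Konstantopoulos [4] proved ergodicity for Brownian motion. They also showed that the occupation measures converge in law to $\mu$, and that $\mu$ has a density which is Hölder of every order below $1/2$.

Casse and Marckert [3, Theorem 5.1] treated stable processes with $\beta=0$. They proved ergodicity for $\alpha>1$ and $|r|<1$, and its failure for $\alpha\le1$ or $|r|>1$. To my knowledge this is the most general convergence theorem to date. It leaves out $|r|=1$, skewed stable processes, and Lévy processes without a scaling property. They also left open the regularity of $\mu$ in the stable case [3, §5.2], and made the conjecture recalled in Section 7.

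The later papers of Kiss and Solecki [10] and of Casse and Curien [2] concern Brownian motion. They study the limits of the intervals $W_n(J)$ and the continuum these define.

### 1.3 New results

Let $C_1,C_2,\dots$ be independent standard Cauchy variables. The **dual chain** is
$$U_{n+1}=b(U_n)+a(U_n)\,C_{n+1},$$
with law $\mathbb P_u$ when $U_0=u$. Put $\varphi(u)=\mathbb P_u(U_n\to0)$.

We say that **0 is attracting** if $\varphi(u)>0$ for some $u\ne0$, and that **∞ is attracting** if $\mathbb P_u(|U_n|\to\infty)>0$ for some $u\ne0$. The transition densities are positive, so "some $u\neq0$" may be replaced by "all $u\ne0$". By the Markov property, the first notion depends only on $\psi$ near $0$, and the second only on $\psi$ near infinity.

**Theorem 1.** The following are equivalent.

1. The iteration is ergodic.
2. For some $t\ne0$ and some compact $K\subset\mathbb R^*$, $\limsup_n\mathbb P(I_n(t)\in K)>0$.
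3. Both $0$ and $\infty$ are attracting.

When these hold:

- (a) The one-point limit $\rho=\mathbb E\mu$ has characteristic function $\varphi$.
- (b) One can construct $\mu$ from $X_1,X_2,\dots$ so that $(W_n)_*\lambda\to\mu$ weakly in probability, for every non-atomic probability measure $\lambda$.
- (c) If $X(t)$ has a density for every $t\ne0$, the finite-dimensional distributions converge in total variation.

**Theorem 2.** For $u\ne0$ let $\kappa(u)=(|\psi(u)|-|u|)/a(u)$.

- (a) The point $0$ is attracting if $\limsup_{u\to0}\kappa(u)<0$. It is not attracting if $\kappa(u)\ge0$ for all small $u$.
- (b) The point $\infty$ is attracting if $\liminf_{|u|\to\infty}\kappa(u)>0$. It is not attracting if $\kappa(u)\le0$ for all large $|u|$.
- (c) In particular, the iteration is ergodic if
$$\limsup_{u\to0}\frac{|\psi(u)|}{|u|}<1<\liminf_{|u|\to\infty}\frac{|\psi(u)|}{|u|}. \tag{2}$$
Under (2), the occupation measure of $W_n$ on $[0,1]$ converges to $\mu$ almost surely.

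**Corollary 3.** Suppose that the right-hand inequality in (2) holds and that $X(1)$ has a finite mean $r$. The iteration is ergodic if $|r|<1$, and not ergodic if $|r|>1$. If $|r|=1$, it is not ergodic when $X(1)-r$ is symmetric or has finite variance.

Unbounded variation is not needed. If $\Gamma$ is a standard gamma process, then $2t-\Gamma(2t)$ satisfies (H) and (2). On the other hand, (H) cannot simply be dropped. If $N$ is a standard Poisson process, then $2t-N(2t)$ satisfies (2), but $I_n(1/3)\equiv2^n/3 \pmod 1$.

**Theorem 4 (all stable processes).** Let $X$ be stable.

- (i) The iteration is ergodic, with convergence in total variation, if
$$\alpha>1,\ |r|<1,\qquad\text{or}\qquad 1<\alpha<2,\ |r|=1,\ r\beta>0 .$$
- (ii) If $\alpha=1$, $\beta=0$ and $\sigma^2+r^2<1$, then $I_n(t)\to0$ almost surely for each $t$.
- (iii) In every other case, $(I_n(t))_n$ is not tight for any $t\ne0$.

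In the second case of (i), put $p_*=\frac2\pi\arctan|\beta\tan(\pi\alpha/2)|\in(0,2-\alpha]$. Then $\int|x|^p\rho(dx)$ is finite for $0<p<p_*$ and infinite for $p>p_*$.

Part (ii) makes a small correction to [3, Theorem 5.1(1)], which overlooks this degenerate limit.

**Theorem 5.** Suppose that the iteration is ergodic and that $a(u)\ge c|u|^\alpha$ for $|u|\ge1$, where $c>0$ and $\alpha\in(1,2]$. Then almost surely $\mu$ has a density $L$ which is locally Hölder of every order $\gamma<(\alpha-1)/2$.

If $X$ is $\alpha$-stable, this exponent is sharp: almost surely, $L$ is not Hölder of any order $\gamma>(\alpha-1)/2$ on any open interval $J$ with $\mu(J)>0$.

The last result concerns the Brownian mixing measure $\nu_k$ and the attractor $\Theta_k\subset\mathbb R^k$ of [3]. They are defined in Section 7.

**Theorem 6.** For every $k\ge1$, $\operatorname{supp}\nu_k=\Theta_k$, and this set has Lebesgue measure zero, as conjectured in [3]. Moreover, its upper box dimension is strictly less than $k$.

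For borderline exponents not covered by Theorem 2 or Corollary 3, the exact criterion remains the one in Theorem 1. I do not claim a closed-form test there.

**Origin of the methods.** The dual chain is a signed analogue of the composition of Laplace exponents for iterated subordinators [9]. It is also in the spirit of the Brownian parameter chain of [3]. The martingale construction of $\mu$ follows Furstenberg [6]. Section 6 uses Berman's Fourier method (see [7]) and the idea from [4] of applying one more copy of the process to $\mu$.

## 2. The dual chain

**Lemma 7 (duality).** For all $n\ge0$ and real $t,t',u$,
$$\mathbb E e^{iu(W_n(t)-W_n(t'))}=\mathbb E_u e^{i(t-t')U_n}. \tag{3}$$
Consequently, for every finite signed measure $\lambda$,
$$\mathbb E\,\widehat{(W_n)_*\lambda}(u)=\mathbb E_u\hat\lambda(U_n),\qquad
\mathbb E\big|\widehat{(W_n)_*\lambda}(u)\big|^2=\mathbb E_u|\hat\lambda(U_n)|^2. \tag{4}$$

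*Proof.* The case $n=0$ of (3) is trivial. Write $W_{n+1}=W_n\circ X_{n+1}$, condition on $X_{n+1}$, and use the induction hypothesis. By Fubini and (1), the left side of (3) at rank $n+1$ equals
$$\mathbb E_u e^{-|t-t'|a(U_n)+i(t-t')b(U_n)}=\mathbb E_u e^{i(t-t')U_{n+1}}.$$
To get (4), integrate (3) against $\lambda(dt)$ with $t'=0$, and against $\lambda(dt)\lambda(dt')$. ∎

For $u\ne0$ put $z=i\psi(u)=b(u)+ia(u)$. The transition kernel $P$ of the chain has density
$$p(u,x)=\frac{a(u)}{\pi|x-z|^2}.$$
This is positive and continuous. By Scheffé's lemma, $Pf$ is continuous on $\mathbb R^*$ for every bounded measurable $f$.

**Lemma 8.** Let $u\ne0$ and $\eta=\arg\psi(u)\in(-\pi/2,\pi/2)$.

- (a) For $|s|<1$,
$$\mathbb E_u|U_1|^s=|\psi(u)|^s\,\frac{\cos(s\eta)}{\cos(s\pi/2)}.$$
Also $\mathbb E_u\log|U_1|=\log|\psi(u)|$.
- (b) For $0<s\le1/2$, $\ \mathbb E_u|U_1|^{\pm s}\le|\psi(u)|^{\pm s}\exp(\pi s^2\cos\eta)$.
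- (c) If $|\psi(u)|\le1/2$, the density of $U_1$ given $|U_1|\ge1$ lies between $1/(18x^2)$ and $9/(2x^2)$. If $|\psi(u)|\ge2$, the density of $U_1$ given $|U_1|\le1$ is at most $9/2$.

*Proof.* (a) The function $w\mapsto(-iw)^s$ is holomorphic in the upper half-plane. The residue theorem gives $\mathbb E_u(-iU_1)^s=(-iz)^s=\psi(u)^s$. Take real parts. For the second formula, differentiate at $s=0$.

(b) Since $\tan(s\pi/2)\le2s$ and $\pi/2-|\eta|\le\frac\pi2\cos\eta$,
$$\log\frac{\cos(s\eta)}{\cos(s\pi/2)}=\int_{s|\eta|}^{s\pi/2}\tan y\,dy\le\pi s^2\cos\eta .$$

(c) In the first case $|x|/2\le|x-z|\le3|x|/2$ for $|x|\ge1$. In the second case $|z|/2\le|x-z|\le3|z|/2$ for $|x|\le1$. ∎

**Lemma 9.** Exactly one of the following holds.

- (R) The chain on $\mathbb R^*$ is aperiodic and Harris recurrent.
- (T) From every starting point, almost surely either $U_n\to0$ or $|U_n|\to\infty$.

*Proof.* Let $E=\{U_n\in[1,2]\text{ infinitely often}\}$ and $q(u)=\mathbb P_u(E)$. Then $q=Pq$, so $q$ is continuous on $\mathbb R^*$.

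If $q$ equals $1$ at some point, positivity of $p$ gives $q\equiv1$ on $\mathbb R^*$. By the conditional Borel–Cantelli lemma, every set of positive Lebesgue measure is then visited infinitely often. Since $p>0$, the chain is aperiodic, and (R) holds.

Otherwise $\max_{[1,2]}q<1$. Lévy's zero–one law gives $q(U_n)\to\mathbf 1_E$, so $\mathbb P_u(E)=0$. By the conditional Borel–Cantelli lemma,
$$\sum_nP(U_n,[1,2])<\infty\quad\text{a.s.}$$
Hence every compact subset of $\mathbb R^*$ is visited only finitely often.

Choose $\delta\in(0,1)$ with $|\psi|\le1/2$ on $[-\delta,\delta]$. On that interval, Lemma 8(c) gives $\mathbb P_u(|U_1|\ge1)\le36\,P(u,[1,2])$. So there are only finitely many jumps from $[-\delta,\delta]$ to $\{|x|\ge1\}$. The chain therefore eventually stays in one of these two sets, and (T) follows. ∎

In case (T), (H) and bounded convergence give, for $t\ne0$,
$$\mathbb Ee^{iuI_n(t)}=\mathbb E_ue^{itU_n}=\mathbb E_ue^{-|t|a(U_{n-1})+itb(U_{n-1})}\longrightarrow\varphi(u). \tag{5}$$

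## 3. Proof of Theorem 1

The implication 1 ⇒ 2 is immediate.

### 2 ⇒ 3

Suppose that 3 fails. Fix $t\ne0$ and let $h_n(u)=\mathbb Ee^{iuI_n(t)}=\mathbb E_ue^{itU_n}$. We claim that $h_n(u)-h_n(1)\to0$ for every $u\ne0$.

In case (T), $\varphi$ is identically $0$ or identically $1$ on $\mathbb R^*$, and the claim follows from (5). In case (R) it follows from Orey's theorem [11, Theorem 18.1.2]: an aperiodic Harris recurrent chain satisfies $\|P^n(u,\cdot)-P^n(v,\cdot)\|_{TV}\to0$ for all $u,v$.

Take $f\in C_c^\infty(\mathbb R^*)$ and write $f(x)=\int F(u)e^{iux}du$ with $F$ integrable. Since $\int F=f(0)=0$,
$$\mathbb Ef(I_n(t))=\int F(u)\,(h_n(u)-h_n(1))\,du\to0 .$$
So 2 fails.

### 3 ⇒ 1, and (a)–(c)

Assume 3. Then (T) holds. Moreover $\varphi=P\varphi$ is continuous on $\mathbb R^*$, and Lévy's zero–one law gives
$$\varphi(U_n)\to\mathbf 1_{\{U_m\to0\}}\quad\text{a.s.} \tag{6}$$

**Step 1: one point.** Let $\rho$ be a vague subsequential limit of the laws of $I_n(1)$. Testing (5) against Schwartz functions gives $\hat\rho=\varphi$ almost everywhere, hence everywhere on $\mathbb R^*$ by continuity. The event $\{U_n\to0\}$ has positive probability, and on it (6) gives $\hat\rho(0)=\lim\hat\rho(U_n)=1$. Thus $\rho$ is a probability measure with $\hat\rho=\varphi$.

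By (4) and $P\varphi=\varphi$, the measure $\rho$ is invariant: $\mathbb E[X_*\rho]=\rho$. Hence, by (H),
$$\varphi(u)=\int e^{-|x|a(u)+ixb(u)}\rho(dx)\to\rho(\{0\})\qquad(|u|\to\infty).$$
Now use (6) on the event $\{|U_n|\to\infty\}$, which also has positive probability. It shows that this limit is $0$. So $\hat\rho$ vanishes at infinity, and $\rho$ has no atoms.

**Step 2: construction of $\mu$.** By invariance, $\int f\circ W_n\,d\rho$ is a bounded martingale for each $f\in C_c(\mathbb R)$. So $(W_n)_*\rho$ converges vaguely, almost surely, to a random measure $\mu$ with $\mathbb E\mu=\rho$. This forces $\mu(\mathbb R)=1$ almost surely, so the convergence is weak.

By (4) and (6),
$$\mathbb E|\hat\mu(u)|^2=\lim_n\mathbb E_u\varphi(U_n)^2=\varphi(u). \tag{7}$$
Thus $x-y$ has law $\rho$ under $\mathbb E[\mu\otimes\mu]$. In particular $\mu$ is almost surely non-atomic.

Let $\mu'$ be built in the same way from $X_2,X_3,\dots$. It is non-atomic, and $X_1$ has countably many discontinuities. The mapping theorem therefore gives
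$$\mu=(X_1)_*\mu',\qquad\text{where $\mu'$ has the law of $\mu$ and is independent of $X_1$.} \tag{8}$$

**Step 3: proof of (b).** Let $\lambda$ be a non-atomic probability measure, and put $\omega=\lambda-\rho$. The measure $|\omega|\otimes|\omega|$ does not charge the diagonal. By (4), (5) and dominated convergence,
$$\mathbb E\big|\widehat{(W_n)_*\omega}(u)\big|^2=\iint\mathbb E_ue^{i(t-t')U_n}\,\omega(dt)\,\omega(dt')\to\varphi(u)\,\omega(\mathbb R)^2=0 .$$
Therefore
$$\widehat{(W_n)_*\lambda}(u)\to\hat\mu(u)\quad\text{in }L^2(\mathbb P),\text{ for every }u. \tag{9}$$
Integrate the squared error against $e^{-u^2}du$. It follows that every subsequence has a further subsequence along which, almost surely, the characteristic functions converge to $\hat\mu$ almost everywhere. Such convergence implies weak convergence, by testing against Schwartz functions. This proves (b).

**Step 4: several points.** Relabel the points so that $|t_1|\le\dots\le|t_k|$. Let $Z_j=X(t_j)$, where $X$ is independent of $X_1,X_2,\dots$. Then $(W_n(Z_j))_j$ has the law of $(I_{n+1}(t_j))_j$.

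The point $t_j$ lies outside the convex hull of $0,t_1,\dots,t_{j-1}$. So the conditional law $\lambda_j$ of $Z_j$ given $Z_1,\dots,Z_{j-1}$ is a translate of the law of $X(t)$ for some $t\neq0$. In particular it is non-atomic.

In the product $\prod_je^{iu_jW_n(Z_j)}$, replace the factors by $\hat\mu(u_j)$ one at a time, for $j=k,k-1,\dots,1$. At the $j$th replacement, integrate first over $Z_j$. This gives
$$\Big|\mathbb E\prod_je^{iu_jW_n(Z_j)}-\mathbb E\prod_j\hat\mu(u_j)\Big|\le\sum_j\mathbb E\big|\widehat{(W_n)_*\lambda_j}(u_j)-\hat\mu(u_j)\big| .$$
Each $\lambda_j$ is independent of $X_1,X_2,\dots$, so the right side tends to $0$ by (9) and bounded convergence. This proves ergodicity and (a).

**Step 5: proof of (c).** The law of $X(t)$ is continuous in total variation for $t>0$. Indeed, for $t>t_0>0$ it is the convolution of the density of $X(t_0)$ with a weakly continuous family of laws.

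By independence of increments, the law of $(X(x_1),\dots,X(x_k))$ is then continuous in total variation on the open set of tuples with distinct nonzero entries. This set carries $\mathbb E[\mu^{\otimes k}]$, which is invariant by (8). Apply Skorokhod's representation theorem to the weak convergence at time $n$, and take one more step. This gives convergence in total variation. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Take $\delta\in(0,1)$ small and $R>2$ large. We always require $|\psi|\le1/2$ on $[-\delta,\delta]$ and $|\psi|\ge2$ outside $(-R,R)$. Let
$$T=\inf\{n:|U_n|>\delta\},\qquad T'=\inf\{n:|U_n|<R\}.$$
Summing the bound of Lemma 8(c) over the values of $T$ gives, for $0<|u|\le\delta$ and $f\ge0$,
$$\mathbb E_u\big[f(U_T);\,T<\infty,\,|U_T|\ge1\big]\le\tfrac92\,\mathbb P_u(T<\infty)\int_{|x|\ge1}f(x)\,\frac{dx}{x^2}. \tag{10}$$

**Attraction.** Suppose that $\kappa\le-\varepsilon$ for $0<|u|\le\delta$, where $0<\varepsilon\le1$. Since $a=|\psi|\cos\eta$,
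$$|\psi(u)|\le\frac{|u|}{1+\varepsilon\cos\eta}\le|u|\,e^{-(\varepsilon/2)\cos\eta}.$$
By Lemma 8(b), $|U_{n\wedge T}|^s$ is a supermartingale for $0<s\le\varepsilon/(2\pi)$. Hence $\mathbb P_u(T<\infty)\le(|u|/\delta)^s$. This excludes (R), so $U_n\to0$ almost surely on $\{T=\infty\}$. Thus $0$ is attracting, and
$$1-\varphi(u)\le(|u|/\delta)^s. \tag{11}$$

If instead $\kappa\ge\varepsilon$ for $|u|\ge R$, then $|u|\le|\psi(u)|e^{-\varepsilon\cos\eta}$ there. The same argument applied to $|U_{n\wedge T'}|^{-s}$ shows that $\infty$ is attracting, and
$$\varphi(u)\le(R/|u|)^s. \tag{12}$$

**Non-attraction.** Suppose that $|\psi(u)|\ge|u|$ on $[-\delta,\delta]$. Start the chain at a nonzero point of this interval, and let $M_n=\log|U_{n\wedge T}|$.

Lemma 8(b) with $s=1/2$ bounds $\mathbb E_u\big|\log|U_1/\psi(u)|\big|$ uniformly in $u$. Also $\big|\log|\psi(u)|\big|\le\big|\log|u|\big|$ on the interval. So $M_n$ is integrable, by induction. It is a submartingale by Lemma 8(a), and $\sup_n\mathbb E_uM_n^+<\infty$ by (10). Hence $M_n$ has a finite limit, and $\mathbb P_u(T=\infty,\,U_n\to0)=0$. By the Markov property, $0$ is not attracting.

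If $|\psi(u)|\le|u|$ for $|u|\ge R$, apply the same argument to $-\log|U_{n\wedge T'}|$. Its positive part has expectation at most $\frac92\int_{-1}^1\log(1/|x|)\,dx$, by the second half of Lemma 8(c). This completes (a) and (b).

**Almost sure convergence.** Condition (2) implies both sufficient conditions on $\kappa$, because $a\le|\psi|$. So the iteration is ergodic.

Let $V(u)=\min(|u|,1/|u|)^s$ with $s>0$ small. By (2) and Lemma 8(b), there are $c_0<1$ and a compact $K\subset\mathbb R^*$ with
$$PV\le c_0V+\mathbf 1_K .$$
The function $P(\varphi^2)-\varphi^2$ is the variance of $\varphi(U_1)$. It is continuous on $\mathbb R^*$, and positive there because $\varphi$ is not constant. The expected conditional variances of the increments of the martingale $\varphi(U_n)$ sum to at most $1$. Hence $\sum_n\mathbb P_u(U_n\in K)<\infty$, and so $\sum_n\mathbb E_uV(U_n)<\infty$.

Let $\lambda$ be Lebesgue measure on $[0,1]$. By (11) and (12), $|\hat\lambda-\varphi|^2\le CV$. Then (4) gives
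$$\sum_n\mathbb E\big|\widehat{(W_n)_*(\lambda-\rho)}(u)\big|^2<\infty\qquad(u\ne0).$$
By Fubini, almost surely $\widehat{(W_n)_*\lambda}\to\hat\mu$ almost everywhere. This proves (c). ∎

**Proof of Corollary 3.** The point $\infty$ is attracting, and $\psi(u)=-iru+o(u)$ as $u\to0$. So Theorems 1 and 2 settle the case $|r|\ne1$. If $|r|=1$ and $X(1)-r$ is symmetric, then $b(u)=ru$. Hence $\kappa\ge0$, and $0$ is not attracting.

Now let $|r|=1$ and $v=\operatorname{Var}X(1)<\infty$, and suppose that the iteration is ergodic. Replacing $X$ by $-X$ does not change the law of $(|U_n|)$, so we may take $r=1$. For $N\ge1$ put
$$g_N(x)=|x|-N(1-e^{-|x|/N}),\qquad B_N(x)=\mathbb Eg_N(X(x))-g_N(x).$$
The function $g_N$ is $C^2$ and strictly convex, with $|g_N'|\le1$ and $g_N''(x)\le\min(1/N,1/|x|)$. Treating $|y|\le|x|/2$ and $|y|>|x|/2$ separately, we get
$$0\le g_N(x+y)-g_N(x)-yg_N'(x)\le y^2\min\Big(\frac1{2N},\frac4{|x|}\Big).$$
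Since $X(x)$ has mean $x$ and variance $v|x|$,
$$0<B_N(x)\le v\min\big(|x|/(2N),4\big)\qquad(x\ne0).$$
So $\int B_N\,d\rho$ is positive and tends to $0$ as $N\to\infty$. But $g_N-g_1$ is bounded and $\rho$ is invariant, so $\int B_N\,d\rho$ does not depend on $N$. This is a contradiction. ∎

## 5. Proof of Theorem 4

We use the following remark. If $\infty$ is attracting and $0$ is not, then (5) holds with $\varphi=0$ on $\mathbb R^*$. Hence $|I_n(t)|\to\infty$ in probability for $t\ne0$.

**The case $\alpha>1$.** We have $|\psi(u)/u|\to\infty$ at infinity, so $\infty$ is attracting. At $0$ we have $|\psi(u)/u|\to|r|$. So $0$ is attracting if $|r|<1$, and is not if $|r|>1$.

Let $|r|=1$ and put $\theta=-r\beta\tan(\pi\alpha/2)$. For small $u$,
$$|b(u)|=|u|-\theta a(u).$$
If $\theta\le0$, then $|\psi(u)|\ge|u|$, and $0$ is not attracting. If $\theta>0$, then
$$|\psi(u)|=|b(u)|+O(a(u)^2/|u|)=|u|-(\theta+o(1))\,a(u). \tag{13}$$
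Thus $\kappa(u)\to-\theta<0$, and $0$ is attracting. Finally, $\theta>0$ holds exactly when $\alpha<2$ and $r\beta>0$. Theorem 1 and the remark complete this case.

**The case $\alpha=1$.** If $\beta\ne0$, then $\kappa\to+\infty$ both at $0$ and at infinity, and the remark applies.

If $\beta=0$, then $\log|I_n(t)|$ is a random walk with steps distributed as $\log|r+\sigma C_1|$. The steps have finite positive variance and, by Lemma 8(a), mean $\frac12\log(r^2+\sigma^2)$. The law of large numbers gives (ii) when this mean is negative. Otherwise the central limit theorem gives (iii).

**The case $\alpha<1$.** Stable densities are bounded, so scaling gives
$$\mathbb P(|X(x)|\le2|x|)\le C|x|^{1-1/\alpha}.$$
These bounds are summable along the sequence $2^n|x|$. So from any sufficiently large $|x|$, the modulus at least doubles at every step with probability at least $1/2$. Such a point is reached in one step with positive probability. Hence $\mathbb P(|I_n(t)|\to\infty)>0$, which gives (iii).

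**Moments at the critical drift.** Here $\theta>0$ and $\tan(\pi p_*/2)=\theta$. As $u\to0$ we have $\pi/2-|\eta|\sim a(u)/|u|$. Lemma 8(a) and (13) give, for $0<s<1$,
$$\mathbb E_u|U_1|^s=|u|^s\Big[1+s\,\frac{a(u)}{|u|}\big(\tan(\pi s/2)-\theta+o(1)\big)\Big].$$

If $s<p_*$ and $\delta$ is small, then $|U_{n\wedge T}|^s$ is a supermartingale, so (11) holds. For $0<p<s$ it follows that
$$\int|x|^p\rho(dx)=c_p\int(1-\varphi(u))\,|u|^{-1-p}\,du<\infty .$$

If $p_*<s<1$ and $\delta$ is small, then $|U_{n\wedge T}|^s$ is a submartingale. It tends to $0$ on $\{T=\infty\}$. So by (10), for $0<|u|\le\delta$,
$$|u|^s\le\mathbb E_u[|U_T|^s;T<\infty]\le C\,\mathbb P_u(T<\infty)\le C'(1-\varphi(u)).$$
The last inequality uses the strong Markov property and $\inf_{|v|\ge\delta}(1-\varphi(v))>0$. A finite moment of order $p\in(s,1]$ would give $1-\varphi(u)=O(|u|^p)$, a contradiction. Let $s\downarrow p_*$ to conclude. ∎

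## 6. Proof of Theorem 5

### 6.1 Existence and regularity of the density

Call a finite measure $\nu$ **$s$-regular** if $\sup_x\nu([x,x+h])=O(h^s)$ as $h\to0$. Such a measure satisfies
$$\sup_t\int|t-t'|^{-p}\,\nu(dt')<\infty\qquad(0\le p<s). \tag{14}$$
The assumption on $a$ gives, for $t>0$ and $p\ge0$,
$$\int(1+|v|)^pe^{-ta(v)}\,dv\le C_p\big(1+t^{-(1+p)/\alpha}\big). \tag{15}$$

**Step 1: some regularity.** We have $\kappa(u)\ge1-|u|/a(u)\to1$ at infinity, so (12) holds. By (7), for small $p>0$,
$$\mathbb E\iint\frac{\mu(dx)\,\mu(dy)}{|x-y|^p}=\int\frac{\rho(dx)}{|x|^p}=c'_p\int|u|^{p-1}\varphi(u)\,du<\infty .$$
The second equality follows by writing $|x|^{-p}$ as a mixture of Gaussians, since $\varphi\ge0$. Now $\mu([x,x+h])^2$ is at most $h^p$ times the double integral. So $\mu$ is almost surely $(p/2)$-regular.

**Step 2: bootstrap.** Let $\nu$ be deterministic and $s$-regular, and let $0<s'<s''<\min(1,\alpha s)$. By (15) and Fourier inversion, for $t>0$,
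$$\mathbb P(|X(t)|\le h)\le\min\big(1,Ch(1+t^{-1/\alpha})\big)\le C'h^{s''}(1+t^{-s''/\alpha}).$$
Put $Q(h)=\sup_xX_*\nu([x,x+h])$. Then
$$Q(h)^k\le k!\int_{t_1<\dots<t_k}\prod_{j=2}^k\mathbf 1_{\{|X(t_j)-X(t_{j-1})|\le h\}}\ \nu^{\otimes k}(dt).$$
Independence of increments and (14) give $\mathbb EQ(h)^k\le C_kh^{s''(k-1)}$. Choose $k$ with $s''(k-1)>s'k$. Markov's inequality and the Borel–Cantelli lemma along $h=2^{-m}$ show that $X_*\nu$ is almost surely $s'$-regular.

Since $\alpha>1$, Step 1 and repeated use of (8) show that $\mu$ is almost surely $s$-regular for every $s<1$.

**Step 3: the density.** Fix $0<\gamma<(\alpha-1)/2$, and $s<1$ with $(1+2\gamma)/\alpha<s$. By (8), it suffices to study $X_*\nu$ for a deterministic $s$-regular measure $\nu$. We treat the part of $\nu$ on $(0,\infty)$. The negative half-line is handled in the same way.

Let $G=\widehat{X_*\nu}$. For $0=t_0<t_1<\dots<t_k$ and $v_j=u_j+\dots+u_k$,
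$$\Big|\mathbb Ee^{i\sum_j u_jX(t_j)}\Big|=\prod_je^{-(t_j-t_{j-1})a(v_j)},\qquad\prod_j(1+|u_j|)\le\prod_j(1+|v_j|)^2 .$$
Changing variables from $u$ to $v$ and using (15) and (14), we get
$$\int_{\mathbb R^k}\prod_j(1+|u_j|)^\gamma\,\Big|\mathbb E\prod_jG(u_j)\Big|\,du
\le C_k\int_{0<t_1<\dots<t_k}\prod_j\big(1+(t_j-t_{j-1})^{-(1+2\gamma)/\alpha}\big)\,\nu^{\otimes k}(dt)<\infty. \tag{16}$$

Let $L_\varepsilon(x)=\frac1{2\pi}\int e^{-iux-\varepsilon u^2}G(u)\,du$. This is the density of a Gaussian smoothing of $X_*\nu$. Take $k$ even and expand $k$th powers as integrals over $\mathbb R^k$. By (16) and dominated convergence, $L_\varepsilon(x)$ is Cauchy in $L^k(\mathbb P)$ as $\varepsilon\to0$, uniformly in $x$.

Since $|e^{-iux}-e^{-iuy}|\le2|u|^\gamma|x-y|^\gamma$, the limit $L$ satisfies
$$\mathbb E|L(x)-L(y)|^k\le C_k|x-y|^{k\gamma}.$$
Kolmogorov's criterion gives a version of $L$ that is locally Hölder of every order below $\gamma-1/k$. It is a density of $X_*\nu$, because $L_\varepsilon(x)\,dx\to X_*\nu$ weakly. As $k$ and $\gamma$ are arbitrary, the first assertion follows.

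### 6.2 Sharpness

Let $X=X_1$ be $\alpha$-stable. In (8), condition on $\mu'$ and let $g$ be its continuous density. Then $\mu=X_*(g\,dt)$.

If $\mu(J)>0$, there is a $t$ with $g(t)>0$ and $X(t)\in J$. By right-continuity there are then rationals $p<q$, $x_0$ and $h>0$ such that:

- $0\notin[p,q]$ and $g>0$ on $[p,q]$;
- $[x_0-4h,x_0+4h]\subset J$;
- the event $A=\{\sup_{[p,q]}|X-x_0|\le h\}$ occurs.

Fix rationals satisfying the first condition. Fix also a smooth function $\chi$, equal to $1$ on $[x_0-3h,x_0+3h]$ and supported in $[x_0-4h,x_0+4h]$. By countability, it suffices to show that for each $\gamma\in(\frac{\alpha-1}2,1]$, almost surely on $A$, the function $\chi L$ is not $\gamma$-Hölder. Put
$$H(u)=\int e^{iux}\chi(x)L(x)\,dx=\int e^{iuX(t)}\chi(X(t))\,g(t)\,dt .$$

**Claim.** For every $\varepsilon>0$, $\ \mathbb P(A,\ |H(u)|\le u^{-\alpha/2-\varepsilon})\to0$ as $u\to\infty$.

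Assume the claim and choose $2\varepsilon<2\gamma+1-\alpha$. Let $\Pi_N$ be the proportion of $u\in[N,2N]$ with $|H(u)|\le u^{-\alpha/2-\varepsilon}$. The claim gives $\mathbb E[\mathbf 1_A\Pi_N]\to0$.

If $\chi L$ is $\gamma$-Hölder, Plancherel's identity applied to $(\chi L)(\cdot+1/N)-\chi L$ gives $\int_N^{2N}|H|^2=O(N^{-2\gamma})$. Then
$$1-\Pi_N=O(N^{\alpha+2\varepsilon-1-2\gamma})\to0 .$$
By Fatou's lemma, this has probability zero on $A$, as required.

*Proof of the claim.* We reverse short pieces of the path at random and apply an anti-concentration inequality.

For a path $w$ on $[0,1]$ put
$$D(w)=\Big|\int_0^1\big(e^{i(w(1)-w(1-t))}-e^{iw(t)}\big)dt\Big|=2\Big|\int_0^1\sin\big(w(t)-\tfrac12w(1)\big)dt\Big| .$$
Let $S(t)=X(t)-rt$, a strictly stable process. As $\zeta\downarrow0$,
$$D(\zeta S)/\zeta\to2\Big|\int_0^1(\tfrac12-t)\,dS(t)\Big| .$$
The integral is a nondegenerate stable variable. So we can fix $\zeta,d>0$ with $\mathbb P(D(\zeta S)>d)>0$.

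Put $\ell=(\zeta/u)^\alpha$ and $t_j=p+j\ell$. Consider the blocks $[t_j,t_{j+1}]$ contained in $[p,q]$. The paths
$$w_j(t)=u\,\big(X(t_j+\ell t)-X(t_j)\big),\qquad0\le t\le1,$$
are independent and distributed as $\zeta S(t)+ru\ell t$. We have $u\ell\to0$, and $D$ is Lipschitz for the supremum norm. Call a block *good* if $D(w_j)>d$. By Chebyshev's inequality there is a constant $c_1>0$ such that, with probability tending to $1$, at least $c_1/\ell$ blocks are good.

Let $\xi_j$ be independent fair $\{0,1\}$-valued variables, independent of $X$. On each block with $\xi_j=1$, replace $X(t)$ by
$$X(t_j)+X(t_{j+1})-X\big((t_j+t_{j+1}-t)-\big).$$
This time reversal preserves the law of a Lévy process on a fixed interval [1, Lemma II.2]. So the new process $X^*$ has the law of $X$. Let $H^*$ be the corresponding version of $H$.

Let $A'$ be the event that, on every block, $|X(t_j)-x_0|\le h$ and the oscillation of $X$ is at most $2h$. It contains $A$, and it is unchanged by the reversals. Therefore
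$$\mathbb P(A,\,|H(u)|\le y)\le\mathbb P(A',\,|H^*(u)|\le y)\qquad(y>0).$$

On $A'$ we have $\chi(X)=\chi(X^*)=1$ on all blocks. Hence $H^*(u)=H(u)+\sum_j\xi_j\Delta_j$, where
$$\Delta_j=\ell\,e^{iuX(t_j)}\int_0^1\big(e^{i(w_j(1)-w_j(1-t))}-e^{iw_j(t)}\big)\,g(t_j+\ell t)\,dt .$$
The function $g$ is uniformly continuous and bounded below on $[p,q]$. So for large $u$ every good block has $|\Delta_j|\ge2c_2\ell$, with a constant $c_2>0$. Thus at least half of the good blocks have $|\operatorname{Re}\Delta_j|\ge c_2\ell$, or at least half have $|\operatorname{Im}\Delta_j|\ge c_2\ell$.

Erdős's Littlewood–Offord inequality [5] gives the following. If $m$ of the real numbers $x_j$ have modulus at least $c$, then $\sum_j\xi_jx_j$ lies in a given open interval of length $c$ with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$.

Apply this conditionally on $X$, when $A'$ holds and at least $c_1/\ell$ blocks are good. With $y=u^{-\alpha/2-\varepsilon}$ we obtain
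$$\mathbb P(|H^*(u)|\le y\mid X)\le C(1+y/\ell)\sqrt\ell=O(u^{-\alpha/2}+u^{-\varepsilon}).$$
This proves the claim and the theorem. ∎

## 7. Proof of Theorem 6

We recall the definitions of [3, §4]. Let $\tau$ be a permutation of $\{0,\dots,k\}$. Let $A_\tau$ be the $k\times k$ matrix whose $(i,j)$ entry is $1$ if
$$\min(\tau(j-1),\tau(j))<i\le\max(\tau(j-1),\tau(j)),$$
and $0$ otherwise. For $c\in(0,\infty)^k$ put
$$F_\tau(c)=A_\tau\big(\sqrt{2c_1},\dots,\sqrt{2c_k}\big)^{\top},\qquad w_\tau(c)=2^{-k}\prod_{i=1}^k\frac{\sqrt{2c_i}}{F_{\tau,i}(c)} .$$

We use three facts from [3]:

- The weights satisfy $\sum_\tau w_\tau=1$.
- Each $F_\tau$ maps $[2,2k^2]^k$ into itself.
- The chain on this cube that moves from $c$ to $F_\tau(c)$ with probability $w_\tau(c)$ has a unique invariant law $\nu_k$.

The gaps of infinitely iterated Brownian motion are a mixture of independent exponential variables whose rate vector has law $\nu_k$. The set $\Theta_k$ is the decreasing limit of the iterates of the cube under $B\mapsto\bigcup_\tau F_\tau(B)$.

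Casse and Marckert proved that $\operatorname{supp}\nu_2=\Theta_2$. They conjectured that, for all $k$, $\operatorname{supp}\nu_k=\Theta_k$ and this set is Lebesgue-null.

**The support.** Equip $(0,\infty)^k$ with the complete metric $d(c,c')=\max_i|\log(c_i/c_i')|$. Each $F_\tau$ is order-preserving and homogeneous of degree $1/2$, so it is $\frac12$-Lipschitz for $d$.

By Hutchinson's theorem [8], a finite family of contractions of a complete metric space has a unique nonempty compact set equal to the union of its images, and the iterates of any nonempty compact set converge to it. Here that set is $\Theta_k$.

Since $\nu_k$ is invariant and all the weights $w_\tau$ are positive,
$$\operatorname{supp}\nu_k=\bigcup_\tau F_\tau(\operatorname{supp}\nu_k).$$
Hence $\operatorname{supp}\nu_k=\Theta_k$.

**The weights are Jacobians.** Let $v_0=0$ and $v_i=e_1+\dots+e_i$. The columns of $A_\tau$ are $\pm(v_{\tau(j)}-v_{\tau(j-1)})$. They generate $\mathbb Z^k$, so $|\det A_\tau|=1$. Thus $F_\tau$ is a diffeomorphism onto its image, with
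$$|\det DF_\tau(c)|=\prod_i(2c_i)^{-1/2}.$$
Let $m(dc)=\prod_i dc_i/c_i$. The change of variables formula gives $m(F_\tau(B))=\int_Bw_\tau\,dm$ for every Borel set $B$. Therefore
$$\sum_\tau m(F_\tau(B))=m(B). \tag{17}$$

**Each image occurs twice.** Let $\mathsf R$ reverse the order of the $k$ coordinates, and let $\iota(j)=k-j$. The definition of $A_\tau$ gives
$$F_{\iota\circ\tau}=\mathsf R\circ F_\tau,\qquad F_{\tau\circ\iota}=F_\tau\circ\mathsf R .$$
The first identity shows that $\mathsf R\Theta_k=\Theta_k$. The second shows that $F_\tau(B)=F_{\tau\circ\iota}(B)$ whenever $\mathsf RB=B$. Since $\tau\circ\iota\ne\tau$, (17) gives for such $B$
$$m\Big(\bigcup_\tau F_\tau(B)\Big)\le\tfrac12\,m(B). \tag{18}$$
Taking $B=\Theta_k$, which has finite measure, yields $m(\Theta_k)=0$.

**The dimension.** Let $N_\varepsilon$ be the open $\varepsilon$-neighbourhood of $\Theta_k$ for $d$. It is invariant under $\mathsf R$. The maps $F_\tau$ are diffeomorphisms onto open sets, and $\Theta_k=\bigcup_\tau F_\tau(\Theta_k)$ is compact. So there is a constant $\Lambda>1$ such that
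$$N_\varepsilon\subset\bigcup_\tau F_\tau(N_{\Lambda\varepsilon})$$
for all small $\varepsilon$. By (18), $m(N_\varepsilon)\le\frac12m(N_{\Lambda\varepsilon})$. Iterating gives $m(N_\varepsilon)=O(\varepsilon^{\log2/\log \Lambda})$.

On compact sets, $d$ and $m$ are comparable to the Euclidean distance and Lebesgue measure. Hence the upper box dimension of $\Theta_k$ is at most $k-\log2/\log \Lambda<k$. ∎

## References

1. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
2. J. Casse and N. Curien, Iterated Brownian motion ad libitum is not the pseudo-arc, arXiv:2101.12489.
3. J. Casse and J.-F. Marckert, Processes iterated ad libitum, *Stochastic Process. Appl.* 126 (2016). Numbering follows arXiv:1504.06433.
4. N. Curien and T. Konstantopoulos, Iterating Brownian motions, ad libitum, *J. Theoret. Probab.* 27 (2014); arXiv:1112.3776.
5. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945).
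6. H. Furstenberg, Noncommuting random products, *Trans. Amer. Math. Soc.* 108 (1963).
7. D. Geman and J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980).
8. J. E. Hutchinson, Fractals and self-similarity, *Indiana Univ. Math. J.* 30 (1981).
9. M. Jiřina, Stochastic branching processes with continuous state space, *Czechoslovak Math. J.* 8 (1958).
10. V. Kiss and S. Solecki, Random continuum and Brownian motion, arXiv:2004.01367.
11. S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
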